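\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wa}{{\bullet}}
\newcommand{\wb}{{\circ}}
\newcommand{\lw}{{\textstyle\bigwedge}}
\newcommand{\uRep}{\underline{\mathrm{Rep}}^{\mathrm{f}}}
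\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\fmod}{mod}

\title{The circular Delannoy category over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harman, Snowden, and Snyder determined the structure of the circular Delannoy category over an algebraically closed field of characteristic~$0$. We determine it over every field. In characteristic~$p$, the principal block is a Brauer graph algebra on an infinite line whose $n$th vertex has multiplicity the $p$-part of $n$, and the other blocks are blocks of cyclic groups. The semisimplification is still pointed, but its grading group $\bZ^2$ is replaced by a totally ordered group of infinite rank, whose elements are walks on $\bZ$. We also classify the thick tensor ideals of the stable category: there are five in characteristic~$0$ and thirteen in characteristic~$p$.
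\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Harman and Snowden \cite{HS} attach tensor categories to oligomorphic groups equipped with a measure. Two basic examples come from the groups $H$ and $G$ of orientation-preserving homeomorphisms of the line and the circle, with the Euler characteristic as measure. The \emph{Delannoy category} $\uRep(H)$ is semi-simple, and behaves in the same way over all fields \cite{HSS1}. The \emph{circular Delannoy category} $\cC=\uRep(G)$ is not semi-simple.

Harman, Snowden, and Snyder \cite{HSS2} analyzed $\cC$ over an algebraically closed field of characteristic~$0$. They showed that it is the sum of a semi-simple category and the category of graded modules over $k[x,y]/(x^2,y^2)$, and that its semisimplification is a category of $\bZ^2$-graded vector spaces. Their simple objects are built from eigenspaces of finite cyclic groups, and they leave other fields open \cite[\S 4.1]{HSS2}. Since cyclic groups of all orders occur, no positive characteristic is generic. We treat all fields.

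\subsection{Results}

Let $k$ be a field of characteristic $p\ge0$. For $n\ge1$, let $m_n$ be the largest power of $p$ dividing $n$ (with $m_n=1$ if $p=0$), and put $m_{1-n}=m_n$. A \emph{weight} is a word in $\{\wa,\wb\}$; it is \emph{constant} if it uses only one letter. For a weight $\lambda$ of length $n\ge1$, let $\Aut(\lambda)\subset\bZ/n$ be the group of rotations fixing it, and put
\[
f_\lambda(t)=\begin{cases} t^{\#\Aut(\lambda)}-1 & \text{if $\lambda$ is not constant,}\\ (t^n-1)/(t-1)^{m_n} & \text{if $\lambda$ is constant.}\end{cases}
\]

\textit{(a) Structure of general modules.} Our main theorem describes $\cC$ as an abelian category.

\begin{theorem}\label{thm:main}
There is a $k$-linear equivalence
\[
\cC\cong\cC_{\rm sp}\oplus\bigoplus_{\lambda}\fmod k[t]/(f_\lambda),
\]
where $\lambda$ runs over the non-empty weights up to rotation. The block $\cC_{\rm sp}$ contains $\one$. It is equivalent to the category of finite dimensional graded vector spaces $X=\bigoplus_{n\in\bZ}X_n$ with operators $x$ and $y$ of degrees $-1$ and $+1$ satisfying
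\[
x^2=y^2=0,\qquad (yx)^{m_n}=(xy)^{m_{n+1}}\ \text{ on $X_n$.}
\]
\end{theorem}

\textit{(b) Simples, branching rules, and indecomposables.} The simple objects are thus the \emph{special} ones $M(n)\in\cC_{\rm sp}$, for $n\in\bZ$, and one \emph{generic} simple for each $\lambda$ and each irreducible factor of $f_\lambda$. We give the branching rules between $G$ and $H$ in \S\ref{s:generic}, and list the indecomposables in \S\ref{ss:strings}. For $p>0$, the indecomposables include one-parameter families.

\textit{(c) Semisimplification.} A \emph{walk} of length $r\ge0$ is a sequence of integers $(n_0,\dots,n_r)$ with $|n_i-n_{i-1}|=1$. It is \emph{admissible} if, for every $n$, it never takes $2m_n$ consecutive steps between $n-1$ and $n$. Let $A$ be the set of admissible walks of even length. Let $\Omega\one$ be the kernel of the projective cover of $\one$.

\begin{theorem}\label{thm:ss}
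The simple objects of the semisimplification $\cC^{\rm ss}$ are indexed by $A$. They are invertible, so $A$ is an abelian group.
\begin{enumerate}[(a)]
\item The map $(n_0,n_r)\colon A\to\bZ^2$ is a homomorphism. The symmetric tensor category $\cC^{\rm ss}$ is equivalent to that of finite dimensional $A$-graded vector spaces, with the Koszul sign rule for the parity of $n_0$.
\item A lexicographic order makes $A$ a totally ordered group. In particular, $A$ is torsion-free.
\item If $p>0$, then $[\Omega\one],[M(1)],[M(p)],[M(p^2)],\dots$ are linearly independent, so $A$ has infinite rank. If $n=\sum d_ip^i$ in base $p$, then $[M(\pm n)]=\pm\sum d_i[M(p^i)]$.
\end{enumerate}
\end{theorem}

For $p=0$, admissible walks are monotone, so $A\cong\bZ^2$, as in \cite{HSS2}. For $p>0$, the theorem falls short in one respect: we have no closed formula for the product of two arbitrary walks, and we do not know if $A$ is free abelian.

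\textit{(d) Tensor ideals.} Let $\cK$ be the stable category of $\cC$.

\begin{theorem}\label{thm:ideals}
If $p>0$, then $\cK$ has exactly five prime thick tensor ideals, and the inclusions among them are
\[
\cN_y\subset\fq_y\supset\fc\subset\fq_x\supset\cN_x.
\]
If $p=0$, it has exactly three, with inclusions $\cN_y\subset\fq\supset\cN_x$. Hence $\cK$ has thirteen thick tensor ideals if $p>0$, and five if $p=0$.
\end{theorem}

\subsection{Connection to other work}

The standard modules and their filtration (\S\ref{s:std}) are due to \cite{HSS2}; we reprove what we need over any field. The presentation of $\cC_{\rm sp}$ was suggested by Dwyer and Kan's normalization of cyclic modules \cite{DK}. The homologies in \S\ref{s:ss} play the role of the Duflo--Serganova functors of a supergroup.

Archer \cite{Ar} proved that the odd-dimensional indecomposables of a dihedral $2$-group form a torsion-free group; see also \cite[\S5.11]{Be}. That result is the model for Theorem~\ref{thm:ss}. The idea of ordering such a group by local maps comes from knot Floer homology \cite{DHST}. Entova-Aizenbud and Heidersdorf \cite{EH} classified the tensor ideals of oligomorphic permutation categories; Theorem~\ref{thm:ideals} concerns the abelian envelope instead. We know of no earlier analysis of $\cC$ in positive characteristic.

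\subsection{Notation}

We write $|\lambda|$ for the length of a weight, and $\lambda^\vee$ for the result of exchanging $\wa$ and $\wb$. For $i\in\bZ/n$, the $i$th \emph{rotation} of $\lambda=\lambda_1\cdots\lambda_n$ is $\lambda^{(i)}=\lambda_{i+1}\cdots\lambda_n\lambda_1\cdots\lambda_i$. Deleting its last letter gives the \emph{contraction} $\gamma_i(\lambda)$. For $n\ge0$, we put $\pi(n)=\wa^n$ and $\pi(-n)=\wb^n$. All modules have finite length. Unadorned $\Hom$, $\Ind$, and $\Res$ refer to $G$ and the pair $H\subset G$.

\section{Set-up and basic results}

\subsection{Representation categories}

Let $\bS=\bR\cup\{\infty\}$ be the circle, so that $H$ is the stabilizer of $\infty$. For a finite set $b\subset\bS$, let $G(b)$ and $G[b]$ be its pointwise and setwise stabilizers. If $\#b=n\ge1$, then $G(b)\cong H^n$, and $G[b]/G(b)\cong\bZ/n$ permutes the factors cyclically. Let $\bR^{(n)}$ and $\bS^{\{n\}}$ be the sets of increasing and of cyclically ordered $n$-tuples of distinct points. We write $C(X)$ for the space of Schwartz functions on $X$. Integration is with respect to the compactly supported Euler characteristic $\vol$.

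The following facts hold over any field; see \cite[Theorem~13.2]{HS} and \cite[\S2]{HSS1}. For each open subgroup $U\subset G$, the category $\uRep(U)$ is pre-Tannakian, and it is semi-simple if $U=G(b)$ with $b\ne\varnothing$. Maps between Schwartz spaces are the integral operators with invariant kernels. We have $C(X)\otimes C(Y)=C(X\times Y)$, and $C(X)$ is self-dual under $\int\varphi\psi$. Restriction to an open subgroup is an exact faithful tensor functor, and induction is its two-sided adjoint.

It follows that induction commutes with duality and satisfies the projection formula. It also follows that modules induced from $H$ are projective and injective, and that every object of $\cC$ is both a quotient and a submodule of one. Thus projectives and injectives coincide. Conjugation by a reflection fixing $\infty$ gives a tensor auto-equivalence $(-)^\dag$ of $\cC$, called \emph{transpose}.

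\subsection{Representations of $H$}

An interval $(a,b]$ has \emph{type} $\wa$, and $[a,b)$ has type $\wb$. For $|\lambda|=n$, let $L_\lambda\subset C(\bR^{(n)})$ be generated by the indicator functions of the boxes $I_1\times\dots\times I_n$, where $I_1<\dots<I_n$ and $I_i$ has type $\lambda_i$. We abbreviate $L_{\pi(n)}$ to $L_n$. We use the following results of \cite[\S\S4--7]{HSS1}, which hold over any field.
\begin{enumerate}[(H1)]
\item The $L_\lambda$ are the distinct simple $H$-modules. We have $\End_H(L_\lambda)=k$, $L_\lambda^\vee\cong L_{\lambda^\vee}$, and $\dim L_\lambda=(-1)^{|\lambda|}$.
\item $L_\lambda$ has multiplicity $\binom n{|\lambda|}$ in $C(\bR^{(n)})$. This is also the dimension of its $G(b)$-invariants when $\infty\in b$ and $\#b=n+1$.
\item For $n\ge0$ and $\infty\in b$, the restriction of $L_n$ to $G(b)$ is a sum of simple modules $L_{j_1}\boxtimes\dots\boxtimes L_{j_s}$ with $j_i\ge0$ and $\sum j_i\le n$.
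\item $L_1\otimes L_n\cong L_{n+1}^{\oplus n+1}\oplus L_n^{\oplus n}$ for $n\ge0$.
\end{enumerate}
The \emph{weights of} a $G$-module $X$ are the $\mu$ with $L_\mu\subset\Res X$. The \emph{degree $n$ part} of $X$ is the sum of the $L_\mu\subset \Res X$ with $|\mu|=n$.

\subsection{Induced modules}

As an $H$-set, $\bS^{\{n\}}$ is the disjoint union of sets $U_i\cong\bR^{(n)}$ and $V_i\cong\bR^{(n-1)}$ for $i\in\bZ/n$. On $U_i$, the point $\infty$ lies strictly between $x_i$ and $x_{i+1}$, and on $V_i$ we have $x_i=\infty$. In both cases we list coordinates starting from $x_{i+1}$. Let $\rho_i$ denote restriction of functions to $V_i$.

Put $I_\mu=\Ind L_\mu$. We have $\Ind C(\bR^{(n)})=C(\bS^{\{n+1\}})$, and so
\begin{equation}\label{eq:schwartz}
C(\bS^{\{n+1\}})\cong\bigoplus_\mu I_\mu^{\oplus\binom n{|\mu|}}.
\end{equation}
If $|\mu|=n$, the definition of induction identifies $I_\mu$ with the space of $\varphi\in C(\bS^{\{n+1\}})$ such that $\rho_{n+1}(g\varphi)\in L_\mu$ for all $g\in G$.

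\subsection{Exterior powers}\label{ss:ext}

We define $\lw^nX$ to be the image of $\sum_w\sgn(w)w$ on $X^{\otimes n}$. Then $\lw^n(X\oplus Y)=\bigoplus_{i+j=n}\lw^iX\otimes\lw^jY$, and $\lw^n\one=0$ for $n\ge2$. There is an inclusion $\lw^{i+j}X\subset\lw^iX\otimes\lw^jX$. The signed sum of shuffles gives a wedge product in the other direction, and the composite on $\lw^{i+j}X$ is $\binom{i+j}i$.

\section{Standard modules}\label{s:std}

\subsection{Statement of results}

Let $|\lambda|=n\ge1$. Let $\bI=(I_1,\dots,I_n)$ be a tuple of disjoint half-open arcs in cyclic order, with $I_i$ of type $\lambda_i$. Write $\psi_\bI\in C(\bS^{\{n\}})$ for the indicator function of their product. The tuples whose arcs have disjoint closures form one $G$-orbit. Their functions $\psi_\bI$ generate the \emph{standard module} $\Delta_\lambda$. Rotation of coordinates gives isomorphisms $\Delta_\lambda\cong\Delta_{\lambda^{(i)}}$, and an action of $\Aut(\lambda)$ on $\Delta_\lambda$.

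\begin{theorem}\label{thm:std}
Let $|\lambda|=n\ge1$.
\begin{enumerate}[(a)]
\item $\Res\Delta_\lambda\cong\bigoplus_{i\in\bZ/n}(L_{\lambda^{(i)}}\oplus L_{\gamma_i(\lambda)})$. Each non-zero multiplicity space is free of rank one over $k[\Aut(\lambda)]$.
\item There is an exact sequence $0\to\Delta_{\lambda\wa}\oplus\Delta_{\lambda\wb}\to I_\lambda\to\Delta_\lambda\to0$.
\item Every non-zero submodule of $\Delta_\lambda$ has all the $\gamma_i(\lambda)$ among its weights.
\item If all weights of $X$ have length $\le n$, then $\Hom(\Delta_\lambda,X)=\Hom_H(L_\lambda,X)$. In particular, $\End(\Delta_\lambda)=k[\Aut(\lambda)]$.
\end{enumerate}
\end{theorem}

\subsection{Proof}

We will use the following identity twice. For distinct $z,z'\in\bS$ and a half-open arc $I$,
\begin{equation}\label{eq:vol}
\vol\big(I\cap[z,z')\big)=\begin{cases}1_I(z)-1_I(z')&\text{if $I$ has type $\wa$,}\\0&\text{if $I$ has type $\wb$.}\end{cases}
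\end{equation}
Both sides are additive in $I$, and the identity is clear for short arcs.

\begin{lemma}\label{lem:lower}
The module $\Delta_\lambda$ contains the copy of $L_{\lambda^{(i)}}$ supported on $U_i$, and is generated by it. The map $(\rho_i)_i$ sends $\Delta_\lambda$ onto $\bigoplus_iL_{\gamma_i(\lambda)}$. Moreover, $\Delta_{\mu\wa}$ and $\Delta_{\mu\wb}$ are contained in $I_\mu$ for every weight $\mu$.
\end{lemma}

\begin{proof}
If $\infty$ lies in the open gap after $I_i$, then $\psi_\bI$ is the extension by zero of a generator of $L_{\lambda^{(i)}}$ on $U_i$. This gives the first claim. Next, $\rho_i(\psi_\bI)$ is a generator of $L_{\gamma_i(\lambda)}$ if $\infty\in I_i$, and is zero otherwise. As $G$ permutes the $\psi_\bI$, the description of $I_\mu$ gives the last claim. By rotation, it follows that $\rho_i(\Delta_\lambda)\subset L_{\gamma_i(\lambda)}$. Since $\infty$ lies in at most one arc, the image of $(\rho_i)_i$ contains each summand.
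\end{proof}

\begin{lemma}\label{lem:disjoint}
We have $\Delta_{\lambda\wa}\cap\Delta_{\lambda\wb}=0$.
\end{lemma}

\begin{proof}
Consider the endomorphism of $C(\bS^{\{n+1\}})$ that sends $\varphi$ to
\[
(x_1,\dots,x_{n+1})\mapsto\int_{[x_{n+1},x_1)}\varphi(x_1,\dots,x_n,z)\,dz.
\]
By \eqref{eq:vol}, it kills $\psi_\bI$ if $I_{n+1}$ has type $\wb$. It fixes $\psi_\bI$ if $I_{n+1}$ has type $\wa$, because $x_1$ cannot lie in both $I_1$ and $I_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:std}]
Write $\ell$ for length as an $H$-module. By Lemma~\ref{lem:lower}, $\ell(\Delta_\lambda)\ge2n$, and there is a surjection $I_\lambda\to\Delta_\lambda$. This surjection kills $\Delta_{\lambda\wa}$ and $\Delta_{\lambda\wb}$, since they are generated in degree $n+1$, and $C(\bS^{\{n\}})$ vanishes in that degree. By Lemma~\ref{lem:disjoint},
\[
\ell(I_\lambda)\ge\ell(\Delta_\lambda)+\ell(\Delta_{\lambda\wa})+\ell(\Delta_{\lambda\wb})\ge6n+4.
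\]
Also $\ell(I_\varnothing)=4$. Now $\ell(C(\bR^{(n)}))=3^n$, and so
\[
\ell(C(\bS^{\{n+1\}}))=(n+1)(3^{n+1}+3^n)=\sum_j\binom nj2^j(6j+4).
\]
Comparing with \eqref{eq:schwartz}, all the inequalities above are equalities. This proves (b) and the decomposition in (a). The group $\Aut(\lambda)$ permutes the indices $i$ freely, and is transitive on those giving a fixed rotation or contraction. This proves the rest of (a).

A non-zero submodule of $\Delta_\lambda$ contains a function that is non-zero at any prescribed point, since $G$ is transitive on $\bS^{\{n\}}$. Its image under $\rho_i$ is therefore all of $L_{\gamma_i(\lambda)}$, which gives (c). Finally, (d) follows from (a), (b), and adjunction.
\end{proof}

\section{Special and generic modules}\label{s:generic}

\subsection{Statement of results}

\begin{theorem}\label{thm:proj}
There are modules $M(n)$, $\Delta(n)$, $P(n)$ for $n\in\bZ$, and $Q_\lambda$ for $\lambda\ne\varnothing$, with the following properties.
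\begin{enumerate}[(a)]
\item $M(n)$ is simple, with $\Res M(n)=L_n$.
\item $\Delta(n)$ is uniserial of length $2m_n$. From the top, its constituents alternate between $M(n)$ and $M(n-1)$.
\item $P(n)$ is the projective cover and injective hull of $M(n)$, and there is an exact sequence $0\to\Delta(n+1)\to P(n)\to\Delta(n)\to0$.
\item $Q_\lambda$ is projective, depends only on $\lambda$ up to rotation, and has $\End(Q_\lambda)=k[t]/(f_\lambda)$. Its weights are among the rotations and contractions of $\lambda$, and each of these has multiplicity $\deg f_\lambda$.
\item Put $Q_\varnothing=0$. Then $I_\mu\cong Q_\mu\oplus Q_{\mu\wa}\oplus Q_{\mu\wb}$, with an additional summand $P(n)$ if $\mu=\pi(n)$.
\end{enumerate}
\end{theorem}

\subsection{Non-constant weights}

\begin{lemma}\label{lem:nonconst}
If $\lambda$ is not constant, then $\Delta_\lambda$ is projective and $\Delta_\lambda\cong\Delta_{\lambda^\vee}^\vee$.
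\end{lemma}

\begin{proof}
Let $n=|\lambda|$, and let $\theta$ be the composite $\Delta_\lambda\to C(\bS^{\{n\}})\to\Delta_{\lambda^\vee}^\vee$. The degree $n$ part of $\Delta_\lambda$ is the sum of the $L_{\lambda^{(i)}}$ supported on the disjoint sets $U_i$. By (H1) and (H2), it pairs perfectly with the degree $n$ part of $\Delta_{\lambda^\vee}$. So $\ker\theta$ is concentrated in degree $n-1$.

Suppose $N$ is a simple submodule of $\ker\theta$. By Theorem~\ref{thm:std}(c), every $\gamma_i(\lambda)$ is a weight of $N$. By Theorem~\ref{thm:std}(d), $N$ is a quotient of $\Delta_{\gamma_1(\lambda)}$. Hence all the $\gamma_i(\lambda)$ are rotations of one another. This is impossible, since deleting a $\wa$ and deleting a $\wb$ leave different numbers of $\wa$'s.

Thus $\theta$ is injective, and so bijective by length. This makes $\Delta_\lambda$ a summand of the projective module $C(\bS^{\{n\}})$.
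\end{proof}

\subsection{Constant weights}

For $n\ge1$, put $D_n=\Delta_{\pi(n)}$. Define
\[
(t\varphi)(x_1,\dots,x_n)=(-1)^{n+1}\varphi(x_2,\dots,x_n,x_1),
\]
and put $T=1-t$. Then $\End(D_n)=k[t]/(t^n-1)$. Write $D_n=\Delta(n)\oplus Q_{\pi(n)}$, where $T$ is nilpotent on the first summand and invertible on the second. The multiplicity spaces of $L_n$ and $L_{n-1}$ in $\Delta(n)$ are free of rank one over $k[T]/(T^{m_n})$.

\begin{lemma}\label{lem:K}
The endomorphism $T$ of $D_n$ extends to a map $C(\bS^{\{n\}})\to D_n$. Hence $Q_{\pi(n)}$ is projective, and $TD_n$ lies in the submodule generated by the degree $n-1$ part of $D_n$.
\end{lemma}

\begin{proof}
For $n=1$ we have $T=0$, so assume $n\ge2$. Let $(\kappa\varphi)(x)$ be the integral of $\varphi$ over $\prod_i[x_i,x_{i+1})$. By \eqref{eq:vol},
\[
(\kappa\psi_\bI)(x)=\prod_{i\in\bZ/n}\big(1_{I_i}(x_i)-1_{I_i}(x_{i+1})\big).
\]
In the expansion, every mixed term requires some coordinate to lie in two different arcs. Only the two pure terms survive, so $\kappa=T$ on $D_n$.

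The module $C(\bS^{\{n\}})$ is generated by a point mass $\delta_z$, and $\kappa\delta_z$ is the indicator function of $\prod_i(z_{i-1},z_i]$. Cut one of these arcs in two. This writes $\kappa\delta_z$ as a sum of two functions $\psi_\bI$, each with arcs that miss some open arc. A translate of each is a generator of $L_n$ on some $U_i$, so both lie in $D_n$. Thus $\kappa$ has image in $D_n$.

As $T$ is invertible on $Q_{\pi(n)}$, this module is a summand of $C(\bS^{\{n\}})$. The last claim holds because $C(\bS^{\{n\}})$ is generated in degrees $\le n-1$, by \eqref{eq:schwartz}.
\end{proof}

\begin{lemma}\label{lem:M}
Put $M(0)=\one$. For $n\ge1$, there are modules $M(n)$ with $\Res M(n)=L_n$, and exact sequences $0\to M(n-1)\to D_n/TD_n\to M(n)\to0$.
\end{lemma}

\begin{proof}
Suppose $M(n-1)$ has been constructed. By adjunction it embeds in $I_{\pi(n-1)}$, uniquely up to scalars. Its image lies in $D_n$. For $n=1$, this is because $1=1_{(a,b]}+1_{(b,a]}$. For $n\ge2$, it follows from Theorem~\ref{thm:std}(b), since by Theorem~\ref{thm:std}(c) neither $D_{n-1}$ nor $\Delta_{\pi(n-1)\wb}$ contains $M(n-1)$.

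By uniqueness, $t$ acts on $M(n-1)\subset D_n$ by a scalar $\zeta$. By freeness, the kernel of $t-\zeta$ is isomorphic to $D_n/(t-\zeta)D_n$, and restricts to $L_n\oplus L_{n-1}$. Define $M(n)$ to be its quotient by $M(n-1)$. The surjection $D_n\to M(n)$ kills $(t-\zeta)D_n$. It also kills $TD_n$, by Lemma~\ref{lem:K}. Hence $\zeta=1$.
\end{proof}

\begin{lemma}\label{lem:uniserial}
Theorem~\ref{thm:proj}(b) holds for $n\ge1$.
\end{lemma}

\begin{proof}
Put $\Delta=\Delta(n)$, and let $N$ be the kernel of $\Delta\to M(n)$. The chain
\[
\Delta\supset N\supset T\Delta\supset TN\supset\cdots
\]
is a composition series with the stated factors. It suffices to show that each non-zero term has simple top. Each is a quotient of $\Delta$ or $N$. The top of $\Delta$ is $M(n)$, since $\Delta$ is a quotient of $I_{\pi(n)}$. By Lemma~\ref{lem:K}, $N$ is generated in degree $n-1$, so its top is a sum of copies of $M(n-1)$. The image of $T\Delta$ in this top is therefore zero. So the top of $N$ is $N/T\Delta=M(n-1)$.
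\end{proof}

\subsection{Decomposition of the category}

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
For non-constant $\lambda$, put $Q_\lambda=\Delta_\lambda$. For $n\ge1$, put
\[
M(-n)=M(n)^\vee,\qquad\Delta(1-n)=\Delta(n)^\vee,\qquad Q_{\pi(-n)}=Q_{\pi(n)}^\vee.
\]
Then (a), (b), and (d) follow from the lemmas and Theorem~\ref{thm:std}.

In the filtration of $I_\mu$ from Theorem~\ref{thm:std}(b), the pieces $Q_\lambda$ are projective and injective, so they split off. This gives (e) for non-constant $\mu$. For $\mu=\pi(n)$ with $n\ge1$, what remains is a projective extension $P(n)$ of $\Delta(n)$ by $\Delta(n+1)$. Put $P(-n)=P(n)^\vee$; the case $\mu=\pi(-n)$ follows by duality.

Finally, put $P(0)=I_\varnothing=C(\bS)$, and note that $Q_\wa=Q_\wb=0$. This module contains $\Delta(1)$, and so it surjects onto $\Delta(0)$. The composite vanishes, as $\Delta(1)$ is generated by $L_1$, which does not occur in $\Delta(0)$. The resulting sequence is exact by length.

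For all $n$ and $j$, the spaces $\Hom(I_{\pi(n)},M(j))$ and $\Hom(M(j),I_{\pi(n)})$ have dimension $\delta_{nj}$. So $P(n)$ has top and socle $M(n)$.
\end{proof}

By (d), the spaces $\Hom(I_\mu,Q_\lambda)$ and $\Hom(Q_\lambda,I_\mu)$ have dimension $\deg f_\lambda$ if one of $\mu$, $\mu\wa$, $\mu\wb$ is a rotation of $\lambda$. Otherwise they vanish. By (e), this dimension is already supplied by the summand $Q_\lambda$ of $I_\mu$. Hence there are no non-zero maps, in either direction, between $Q_\lambda$ and any $P(n)$, or any $Q_\nu$ with $\nu$ not a rotation of $\lambda$.

These projectives generate $\cC$. We thus obtain the decomposition in Theorem~\ref{thm:main}, where $\cC_{\rm sp}$ consists of the modules whose constituents are among the $M(n)$. We call modules in the other summands \emph{generic}. If $X$ belongs to the summand indexed by $\lambda$, then
\begin{equation}\label{eq:branch}
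\Hom_H(L_\mu,X)\cong\Hom(Q_\lambda,X)
\end{equation}
naturally in $X$ when $\mu$ is a rotation or contraction of $\lambda$, and $X$ has no other weights. In particular, the simple attached to an irreducible factor $h$ of $f_\lambda$ contains each such $L_\mu$ with multiplicity $\deg h$. Together with (a) and (e), this gives the branching rules.

\section{The special block}

\subsection{Maps of projectives}

Let $\alpha_n$ be the composite $P(n)\twoheadrightarrow\Delta(n)\hookrightarrow P(n-1)$. The module $\rad\Delta(n)$ is a quotient of $P(n-1)$. So we can choose $\beta_n\colon P(n-1)\to P(n)$ such that $\alpha_n\beta_n$ has image $\rad\Delta(n)$. Since $M(n)$ is not a constituent of $P(n\pm2)$, we have $\alpha_n\alpha_{n+1}=0$ and $\beta_{n+1}\beta_n=0$.

\begin{lemma}\label{lem:paths}
We have the following.
\begin{enumerate}[(a)]
\item The maps $\alpha_n(\beta_n\alpha_n)^j$, for $0\le j<m_n$, form a basis of $\Hom(P(n),P(n-1))$. The maps $\beta_n(\alpha_n\beta_n)^j$, for $0\le j<m_n$, form a basis of $\Hom(P(n-1),P(n))$.
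\item The maps $(\beta_n\alpha_n)^j$ for $0\le j<m_n$, together with $(\alpha_{n+1}\beta_{n+1})^j$ for $1\le j\le m_{n+1}$, form a basis of $\End(P(n))$.
\item $(\beta_n\alpha_n)^{m_n}=c_n(\alpha_{n+1}\beta_{n+1})^{m_{n+1}}$ for some $c_n\in k^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\alpha$, $\beta$, $m$, $\Delta$ for $\alpha_n$, $\beta_n$, $m_n$, $\Delta(n)$. The module $\rad\Delta/\alpha\beta(\Delta)$ is a quotient of $P(n-1)/\Delta=\Delta(n-1)$, so it has no constituent $M(n)$. Also $\alpha\beta(\Delta)\ne\rad\Delta$, as the tops differ. Thus $\alpha\beta(\Delta)=\rad^2\Delta$.

It follows that $\alpha(\beta\alpha)^j$ has image $\rad^{2j}\Delta$, and that $(\alpha\beta)^{j+1}$ has image $\rad^{2j+1}\Delta$. Each of these two families is therefore linearly independent for $0\le j<m$. This gives the independence in (a). It also gives the independence in (b), since $\alpha$ kills the second family listed there. By Theorem~\ref{thm:proj}, the three spaces have dimensions $m_n$, $m_n$, and $m_n+m_{n+1}$. This proves (a) and (b).

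The image of $\beta(\alpha\beta)^{m-1}\ne0$ contains the socle $M(n)$ of $P(n)$. So $\beta(\alpha\beta)^{m-1}f\ne0$ for some $f\colon P(n)\to P(n-1)$. Expanding $f$ by (a), and using $\alpha(\beta\alpha)^m=0$, we find $(\beta\alpha)^m\ne0$. The image of $(\beta\alpha)^m$ is a quotient of $\Delta(n)$ contained in $\ker\alpha=\Delta(n+1)$, and so it is the socle. The same is true of the image of $(\alpha_{n+1}\beta_{n+1})^{m_{n+1}}$. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Maps of Schwartz spaces are given by invariant kernels. The $P(n)$, $\alpha_n$, and $\beta_n$ can therefore be obtained by extension of scalars from the prime field, and we may assume that each $c_n$ lies in that field. There the maps $s\mapsto s^{m_n}$ are bijective. We can thus rescale the $\beta_n$ successively, in both directions from $n=0$, to arrange that all $c_n=1$.

The relations $\alpha^2=\beta^2=0$ and (c) reduce every path to zero or to a basis element from Lemma~\ref{lem:paths}. They therefore present the full subcategory on the $P(n)$. The required equivalence is given by $X_n=\Hom(P(n),X)$, with $x=\beta^*$ and $y=\alpha^*$.
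\end{proof}

\subsection{Indecomposables}\label{ss:strings}

Take an admissible walk $(n_0,\dots,n_r)$, and label its steps alternately $x$ and $y$. The associated \emph{string} has a basis $v_0,\dots,v_r$ with $v_i$ of degree $n_i$. Each step is regarded as an arrow between two basis vectors, lowering the degree if labeled $x$ and raising it if labeled $y$. The operators $x$ and $y$ act along these arrows, and by zero otherwise. A \emph{run} is a maximal sequence of consecutive steps between the same two integers. Runs are exactly the maximal directed paths.

A \emph{band} is an indecomposable module built in the same way from a closed walk that is admissible when read cyclically. Here each basis vector is replaced by a vector space, and each arrow by an isomorphism.

\begin{proposition}\label{prop:strings}
The non-projective indecomposables of $\cC_{\rm sp}$ are the strings and the bands. Two strings are isomorphic if and only if their labeled walks agree up to reversal.
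\end{proposition}

\begin{proof}
If $(yx)^{m_n}$ is non-zero on $X_n$, then some map $P(n)\to X$ is non-zero on the socle, and so is a split injection. A non-projective indecomposable is therefore a module for the quotient by these elements. On any finite range of degrees, this quotient is a string algebra. The statement is now the classification of finite dimensional modules over string algebras, which holds over any field \cite{BR,CB}.
\end{proof}

For $p=0$ there are no bands. For $p>0$, the closed walk from $p-1$ up to $2p$ and back gives a one-parameter family of them.

\section{Semisimplification}\label{s:ss}

\subsection{Two homology theories}

For $X\in\cC$, let $\rH_x(X)$ and $\rH_y(X)$ be the homology of $\bigoplus_n\Hom(P(n),X)$ with respect to $x$ and $y$. Both vanish on generic modules and on bands. A string has $\dim\rH_x+\dim\rH_y=2$, with one class at each end.

If a string has an odd number of steps, its first and last labels agree, and the homology for that label vanishes. Otherwise we call the string \emph{odd}, after the size of its basis, and we read it starting with the label $x$. Then $v_0$ spans $\rH_y$ and $v_r$ spans $\rH_x$. Odd strings are thus indexed by $A$.

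We write $\sHom$ and $\simeq$ for morphisms and isomorphisms in $\cK$, and $\Omega$ for the Heller shift. Put $E=\Delta(1)=\Delta_\wa$ and $E'=E^\dag=\Delta_\wb$.

\begin{lemma}\label{lem:H}
We have $\rH_y^n(X)=\sHom(\Delta(n),X)=\sHom(\Omega^n\one,E\otimes X)$ and $\rH_x^{-n}(X)=\rH_y^n(X^\dag)$.
\end{lemma}

\begin{proof}
The complex $(P(\cdot),\alpha)$ is exact, with images $\Delta(n)\simeq\Omega^n\Delta(0)=\Omega^nE^\vee$. This gives the first statement. Our presentation is symmetric under $n\mapsto-n$ and $\alpha\leftrightarrow\beta$, so $(P(\cdot),\beta)$ is exact too. Hence $\rH_x^{-n}(X)=\sHom(\Omega^n\coker\beta_0,X)$. The space $\Hom(P(-1),P(0))$ is one-dimensional, and $E'$ is a quotient of $P(-1)=P(1)^\dag$. So $\beta_0$ has image $E'$, and $\coker\beta_0=\Delta(0)^\dag$.
\end{proof}

Let $\cT\subset\cK$ be the thick subcategory generated by $E$.

\begin{lemma}\label{lem:E}
We have the following.
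\begin{enumerate}[(a)]
\item $E\otimes M(n)\cong D_{n+1}$ for $n\ge0$, and $E\otimes M(n)\simeq\Omega^nE$ for all $n\in\bZ$.
\item If $\Omega^2X\simeq X$, then $E\otimes X\simeq0$.
\item $\cT$ is a tensor ideal, and $\rH_y(X)=0$ if and only if $E\otimes X\simeq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $n\ge1$. The module $E\otimes M(n)$ lies in $C(\bS)\otimes M(n)=I_{\pi(n)}$. By (H4), it restricts to $(L_{n+1}\oplus L_n)^{\oplus n+1}$. By Theorem~\ref{thm:std}, it thus contains all copies of $L_{n+1}$ in $I_{\pi(n)}$, and these generate $D_{n+1}$. Comparing lengths, $E\otimes M(n)=D_{n+1}\simeq\Delta(n+1)\simeq\Omega^nE$. For negative $n$, dualize and use $E^\vee\simeq\Omega^{-1}E$.

(b) Put $Y=E\otimes X$. For every $j$, we have $\sHom(Y,Y)\cong\sHom(\Omega^{2j}Y,Y)=\rH_y^{2j+1}(X^\vee\otimes Y)$. This vanishes for large $j$.

(c) Modules over $k[t]/(f_\lambda)$ are stably fixed by $\Omega^2$. So (a) and (b) show that $E\otimes X\in\cT$ for all simple $X$, and hence for all $X$. Thus $\cT$ is an ideal. If $\rH_y(X)=0$, then there are no non-zero maps from $\cT$ to $X$. Hence $\sHom(Y,E\otimes X)=\sHom(E^\vee\otimes Y,X)=0$ for all $Y$. The converse follows from Lemma~\ref{lem:H}.
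\end{proof}

\subsection{Local maps}

Call a map $f$ \emph{local} if $\rH_y(f)$ is an isomorphism. Applying Lemma~\ref{lem:E}(c) to the cone, this holds if and only if $E\otimes f$ is a stable isomorphism. In particular, if $f$ is local, then so is $f\otimes Z$ for every $Z$.

Given an odd string, record for each step whether its arrow points away from $v_0$ or towards $v_0$, and append the symbol ``stop.'' Order odd strings first by $n_0$, and then lexicographically by these words, with $\text{away}<\text{stop}<\text{towards}$.

\begin{lemma}\label{lem:order}
Let $X$ and $Y$ be odd strings with the same $n_0$. There is a local map $X\to Y$ if and only if $X\le Y$.
\end{lemma}

\begin{proof}
Suppose $X<Y$, and that the words first differ in position $j+1$. Send $v_0,\dots,v_j$ to the corresponding basis vectors of $Y$, and the other basis vectors to zero. The next arrow of $X$, if any, points out of $v_j$. The next arrow of $Y$, if any, points into $v_j$. So this is a map of modules, and it is clearly local.

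If there were also a local map $Y\to X$, both composites would be non-nilpotent endomorphisms of indecomposable modules, and so invertible. This would give $X\cong Y$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:product}
A tensor product of two odd strings is the sum of one odd string and a module with $\rH_x=\rH_y=0$. The degrees $n_0$ and $n_r$ are additive under this operation.
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be odd strings starting in degrees $i$ and $j$. By Lemma~\ref{lem:order}, there is a local map between $X$ and $M(i)$ in one direction. Hence $E\otimes X\simeq\Omega^iE$, and likewise $E\otimes X\otimes Y\simeq\Omega^{i+j}E$. By Lemma~\ref{lem:H}, $\rH_y(X\otimes Y)$ is a shift of $\rH_y(\one)$; it is one-dimensional, in degree $i+j$.

Transpose preserves odd strings, since they are the indecomposables for which both homologies are non-zero. So the analogous statement holds for $\rH_x$. By Proposition~\ref{prop:strings}, exactly one summand of $X\otimes Y$ is a string, and it is odd.
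\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ss}(a,b)]
Recall that $\cC^{\rm ss}$ is the quotient of $\cC$ by the tensor ideal of \emph{negligible} maps $f$, meaning those for which $gf$ has trace zero for all $g$ \cite{EO}. Traces can be computed after restricting to $H$.

Consider a generic summand of $\cC$. A weight has equally many distinct rotations and contractions, so (H1) and \eqref{eq:branch} show that all traces vanish there. For $X\in\cC_{\rm sp}$, we have $X_n=\Hom_H(L_n,X)$. The trace of an endomorphism $f$ is then $\sum_n(-1)^n\operatorname{tr}(f|X_n)$. This equals the supertrace of $f$ on $\rH_y(X)$, and also on $\rH_x(X)$.

Thus all indecomposables other than odd strings vanish in $\cC^{\rm ss}$. An odd string $X$ has dimension $(-1)^{n_0}$. Its endomorphism ring is local, with residue field $k$ because it acts on the line $\rH_y(X)$. It follows that $\cC^{\rm ss}$ is semi-simple, and that the odd strings are its distinct simple objects, each with endomorphism ring $k$.

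As $\dim X\ne0$, the dual $X^\vee$ is an odd string and $\one$ is a summand of $X\otimes X^\vee$. By Lemma~\ref{lem:product}, $X$ is invertible in $\cC^{\rm ss}$. The symmetry on $X\otimes X$ is then the scalar $\dim X=(-1)^{n_0}$. A symmetric categorical group with group of objects $A$ and automorphism group $k^\times$ is determined by these scalars \cite[Theorem~3.3]{JS}. This proves (a).

Local maps are preserved by tensoring with an odd string and passing to the string summands. So (b) follows from Lemmas~\ref{lem:order} and~\ref{lem:product}.
\end{proof}

\subsection{The special simples}

Call a module \emph{positive} if all its weights are of the form $\pi(j)$ with $j\ge0$. By (H4), tensor products of positive modules are positive.

\begin{lemma}\label{lem:wedge}
Let $\infty\in b$. On positive modules, $X\mapsto X^{G(b)}$ is an exact symmetric monoidal functor to vector spaces. Moreover, $M(n)\cong\lw^nM(1)$ for $n\ge0$.
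\end{lemma}

\begin{proof}
By (H1) and (H3), the tensor product of two $G(b)$-constituents of positive modules has invariants only if both are trivial. This gives the first claim. If $\#b=s+1$, it follows that $(\lw^nM(1))^{G(b)}$ has dimension $\binom sn$. As this holds for all $s$, (H2) gives $\Res\lw^nM(1)=L_n$. The only module with this restriction is $M(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ss}(c)]
By Lemma~\ref{lem:wedge} and \S\ref{ss:ext}, $M(i+j)$ is a summand of $M(i)\otimes M(j)$ whenever $i,j\ge0$ and $p\nmid\binom{i+j}i$. Lucas's theorem and duality now give the formula for $[M(\pm n)]$.

The homomorphism $(n_0,n_r)$ sends $\Omega\one$ to $(1,-1)$ and $M(1)$ to $(1,1)$, so these two classes are independent. Let $q>1$ be a power of $p$. It remains to show that no positive multiple of $[M(q)]$ lies in the subgroup generated by $[\Omega\one]$ and the $[M(n)]$ with $|n|<q$.

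Choose $b\ni\infty$ with $\#b=q$. As a $G[b]$-module, any $X$ decomposes as $X^{G(b)}\oplus X'$, where $X'$ is the sum of the non-trivial $G(b)$-isotypic components. Call $X$ \emph{small} if all $G[b]$-endomorphisms of $X'$ have trace zero. Since such modules $X'$ form a tensor ideal, small modules are closed under tensor products, duals, and summands.

Suppose all weights of $X$ are constant or empty, and of length less than $q$. By (H3), no $G(b)$-type in $X'$ is fixed by $\bZ/q$, because the total length of a fixed type is divisible by $q$. The isotypic components of $X'$ thus fall into orbits of size divisible by $p$. A $G[b]$-endomorphism has the same trace on all components of an orbit. So $X$ is small. This applies to $\Omega\one$ and to the $M(n)$ with $|n|<q$.

Every odd string $Y$ in the subgroup they generate is therefore small. As $\dim Y\ne0$, we get $Y^{G(b)}\ne0$. On the other hand, $M(q)^{G(b)}=0$ by (H2). By Lemma~\ref{lem:wedge}, no summand of a positive tensor power of $M(q)$ has non-zero $G(b)$-invariants.
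\end{proof}

\section{Tensor ideals}

\subsection{Background}

In this section, ``ideal'' means thick tensor ideal of $\cK$. A proper ideal $\fp$ is \emph{prime} if $X\otimes Y\in\fp$ implies $X\in\fp$ or $Y\in\fp$. The category $\cK$ is rigid and idempotent complete, so the following results of Balmer apply.
\begin{enumerate}[(B1)]
\item Every ideal is closed under duals, and is the intersection of the primes containing it. If there are finitely many primes, then ideals correspond to sets of primes that are closed under passing to smaller primes \cite[\S4]{Ba1}, \cite[\S2]{Ba2}.
\item As $\one$ is indecomposable, the space of primes is connected \cite[Theorem~2.11]{Ba2}.
\item For $\fp$ prime, $\End(\one)$ is a local ring in $\cK/\fp$ \cite[Theorem~4.5]{Ba3}.
\end{enumerate}
Let $\cN_y$ and $\cN_x=\cN_y^\dag$ be the kernels of $\rH_y$ and $\rH_x$. They are ideals by Lemma~\ref{lem:E}(c). Let $\fq_y$ consist of the direct sums of objects of $\cN_y$ and $\cT$, and put $\fq_x=\fq_y^\dag$. Let $B(n)$ be the two-dimensional string in degrees $n-1$ and $n$ with $y\ne0$.

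\begin{lemma}\label{lem:gen}
The ideal $\cN_y$ is generated by the $B(n)$.
\end{lemma}

\begin{proof}
Let $X\in\cC_{\rm sp}$ be non-zero with $\rH_y(X)=0$, and let $j$ be its lowest degree. On $X_j$, the operator $y$ is injective and $xy$ is nilpotent. A non-zero $v\in X_j$ with $xyv=0$ generates a copy of $B(j+1)$. By induction, $X$ is filtered by the $B(n)$.

For general $X\in\cN_y$, coevaluation lands in the special summand $Z$ of $X\otimes X^\vee$. So $X$ is a summand of $Z\otimes X$, and the previous case applies to $Z$.
\end{proof}

\subsection{Primes containing $\cN_y$}

The indecomposables outside $\cN_y$ are the odd strings and the strings whose first and last labels are $x$. We call the latter \emph{$x$-strings}. An odd string has non-zero dimension, so it lies in no proper ideal. Cutting an $x$-string $S$ at an $x$-arrow gives an exact sequence
\begin{equation}\label{eq:cut}
0\to S''\to S\to S'\to0
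\end{equation}
in which $S'$ and $S''$ are odd strings. Call a run between $n-1$ and $n$ \emph{short} if it contains at least one, and fewer than $m_n$, $x$-arrows.

\begin{lemma}\label{lem:short}
An $x$-string with no short run lies in $\cT$. An $x$-string with a short run lies in no proper ideal containing $\cN_y$.
\end{lemma}

\begin{proof}
A run with $m_n$ $x$-arrows is a copy of $\Delta(n)$. So an $x$-string with no short run is filtered by modules $\Delta(n)$.

Otherwise, cut at the first $x$-arrow $v\to w$ of a short run. Enlarge $S''$ to $\tilde S$ by adjoining $\tilde u$ and $\tilde v$ with $y\tilde u=\tilde v$ and $x\tilde v=w$. The new run has at most $2m_n-1$ arrows, so $\tilde S$ is a string. The inclusion $S''\to\tilde S$ is local. It extends to $S$: send $v$ to $\tilde v$, send the basis vector $u$ with $yu=v$ (if there is one) to $\tilde u$, and send the rest of $S'$ to zero. This is a map of modules, as there is no $x$-arrow into $u$. Hence \eqref{eq:cut} splits in $\cK/\cN_y$, and the second claim follows.
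\end{proof}

\begin{proposition}\label{prop:Ny}
The primes containing $\cN_y$ are exactly $\cN_y$ and $\fq_y$.
\end{proposition}

\begin{proof}
Let $\fp\supset\cN_y$ be prime. If $E\in\fp$, then $\fp=\fq_y$ by Lemma~\ref{lem:short}.

Suppose $E\notin\fp$, and let $S$ be an $x$-string. By \eqref{eq:cut}, $E\otimes S$ is the cone of a map $\varphi$ between shifts of $E$. This map is not invertible, since $\rH_y(S)\ne0$. The graded stable endomorphism algebra of $E$ is $\rH_y(E)$, which is finite dimensional with degree zero part $k$. So $\varphi$ is nilpotent, and it remains non-invertible in $\cK/\fp$. Thus $S\notin\fp$, and $\fp=\cN_y$.

The second case occurs by (B1), since $E\notin\cN_y$. For the first to occur, we must show that $\one$ is not in the thick subcategory of $\cK/\cN_y$ generated by $E$. There are no non-zero maps from shifts of $E$ to $\cN_y$. So the graded space $\Hom^*(E,\one)$ is unchanged in this quotient, and has dimension one. Since $B(1)$ vanishes in the quotient, $M(1)$ becomes a shift of $\one$, and $E$ becomes the cone of an element of $R=\End^*(\one)$. If $E$ generated $\one$, then $R$ would be finite dimensional. The long exact sequence would then force $\Hom^*(E,\one)$ to have even dimension.
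\end{proof}

\subsection{The remaining prime}

Suppose $p>0$. Fix $b\subset\bS$ with $\#b=p$, and put $K=G[b]$ and $W=C(G/K)=\Ind_K^G\one$. The periodic resolution for $K/G(b)=\bZ/p$ shows that $\Omega^2W\simeq W$. Hence $W\in\cN_x\cap\cN_y$ by Lemma~\ref{lem:E}(b).

\begin{lemma}\label{lem:c}
Exactly one prime $\fc$ does not contain $W$.
\end{lemma}

\begin{proof}
The trivial $K$-module is a summand of the restriction of $W$. It is not projective, since $k[\bZ/p]\to k$ does not split. So $W\not\simeq0$, and some prime $\fp$ does not contain $W$.

For $X\in\cC$, put $U=(X\otimes X^\vee)^{G(b)}$. This is a $k[\bZ/p]$-module, and a $K$-summand of $X\otimes X^\vee$ through which coevaluation factors. If $U$ is free, then $W\otimes X$ is a summand of the projective $\Ind_K^G(U)\otimes X$, and so $X\in\fp$. Otherwise $U$ has a summand of dimension prime to $p$, so $\one$ is a summand of $U\otimes U^\vee$. Then $W$ is a summand of $X\otimes X^\vee\otimes\Ind_K^G(U^\vee)$, and so $X\notin\fp$. This determines $\fp$.
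\end{proof}

\begin{lemma}\label{lem:LV}
Put $V=C(\bS)$. For $N\ge1$, the module $\lw^NV$ lies in the ideal generated by $W$.
\end{lemma}

\begin{proof}
Antisymmetrization kills functions supported on the diagonals of $\bS^N$. Thus $\lw^NV=\Ind_{G[a]}^G(\sgn)$, where $\#a=N$ and $\sgn$ is a character of $\bZ/N$. This is projective if $p\nmid N$.

Otherwise, let $\Gamma\subset\bZ/N$ have order $p$, and let $K'\subset G[a]$ be its preimage. Each block of $k[\bZ/N]$ is a uniserial local algebra, so its stable category is generated by any non-zero object. The module $k[(\bZ/N)/\Gamma]$ is non-projective in each block. Hence $\lw^NV$ lies in the thick subcategory generated by $C(G/K')$. Now $K'$ preserves a $p$-element subset of $a$, so there is a $G$-map $G/K'\to G/K$. Its graph exhibits $C(G/K')$ as a summand of $C(G/K')\otimes W$.
\end{proof}

We need two facts about exterior powers. Both can be checked after restricting to $H$, where exact sequences split, using \S\ref{ss:ext}.
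\begin{enumerate}[(i)]
\item Given $0\to\one\to X\to Y\to0$, the natural map $\lw^NX\to X\otimes\lw^{N-1}Y$ identifies $\lw^NX$ with the preimage of $\lw^NY\subset Y\otimes\lw^{N-1}Y$.
\item Given $0\to Y\to X\to\one\to0$, contraction gives an exact sequence
\[
0\to\lw^NY\to\lw^NX\to\lw^{N-1}Y\to0.
\]
The wedge product maps the tensor product of the given sequence with $\lw^{N-1}Y$ to this one, and induces the identity on the right.
\end{enumerate}
By (i) and Lemmas~\ref{lem:E}(a) and~\ref{lem:wedge}, $\lw^iE$ is a submodule of $D_i$, and is an extension of $M(i)$ by $M(i-1)$. This extension is non-split by Theorem~\ref{thm:std}(c). Transposing, the modules $\lw^jE'$ for $j\ge1$, together with their duals, are exactly the $B(n)$.

\begin{proposition}\label{prop:split}
A prime $\fp$ containing $W$ contains $\cN_x$ or $\cN_y$.
\end{proposition}

\begin{proof}
Let $\cL$ be the idempotent completion of $\cK/\fp$. Put $Y=\Omega\one=\ker(V\to\one)$. We have $\lw^NV=0$ in $\cL$ for $N\ge1$, by Lemma~\ref{lem:LV}. By (ii) and induction, the projection $\pi_N\colon Y^{\otimes N}\to\lw^NY$ is an isomorphism in $\cL$.

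Let $\iota\colon\lw^NY\to Y\otimes\lw^{N-1}Y$ be the inclusion. Then $\iota\pi_N$ is $1\otimes\pi_{N-1}$ precomposed with a signed sum of $N$ permutations. In $\cK$, the object $Y$ is invertible of dimension $-1$, so every permutation acts on $Y^{\otimes N}$ by its sign. Thus $\iota\pi_N=N(1\otimes\pi_{N-1})$. We conclude that $\iota=0$ in $\cL$ when $p\mid N$.

Addition gives an exact sequence $0\to\one\to E\oplus E'\to Y\to0$. By (i), $\lw^N(E\oplus E')$ is an extension of $\lw^NY$ by $\lw^{N-1}Y$ whose class factors through $\iota$. So for $N>0$ divisible by $p$, we have in $\cL$
\begin{equation}\label{eq:rank2}
\bigoplus_{i+j=N}\lw^iE\otimes\lw^jE'\cong\Omega^N\one\oplus\Omega^{N-1}\one.
\end{equation}

We claim that $\lw^iE\otimes\lw^jE'\in\fp$ for all $i,j\ge1$. If $p\nmid i$, then $\lw^iE=\Delta(i)\in\cT$. As $\lw^jE'\in\cN_y$, the product vanishes. The case $p\nmid j$ follows by transposition.

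Suppose that $p$ divides $i$ and $j$, and that both factors are non-zero in $\cL$. By (B3), the Krull--Schmidt theorem applies to finite sums of shifts of $\one$ in $\cL$. By \eqref{eq:rank2} with $N=i$ and $N=j$, each factor is a sum of one or two such shifts. Each has categorical dimension zero, so it is a sum of two. Their product is then a sum of four shifts, which contradicts \eqref{eq:rank2} with $N=i+j$. This proves the claim.

Since $\fp$ is prime, it contains all the $\lw^iE$ or all the $\lw^jE'$. The result now follows from Lemma~\ref{lem:gen} and its transpose.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ideals}]
Suppose $p=0$. Then every $B(n)$ is a shift of $E'$, so $\cN_y=\cT^\dag$ and $\cN_x=\cT$. In particular, $\fq_x=\fq_y$. As $E\otimes E'\simeq0$, every prime contains $\cN_x$ or $\cN_y$. Proposition~\ref{prop:Ny} and its transpose give the result.

Suppose $p>0$. By Lemma~\ref{lem:c} and Propositions~\ref{prop:Ny} and~\ref{prop:split}, the primes are $\cN_x$, $\cN_y$, $\fq_x$, $\fq_y$, and $\fc$. The module $\lw^pE$ lies in $\cN_x$, but not in $\fq_y$, by Lemma~\ref{lem:short}. By this and its transpose, there are no inclusions between the pairs $\{\cN_x,\fq_x\}$ and $\{\cN_y,\fq_y\}$. These four primes contain $W$, so none is contained in $\fc$. Also $E\otimes W\simeq0$ gives $E\in\fc$, so $\fc\not\subset\cN_y$; likewise $\fc\not\subset\cN_x$.

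The only further inclusions possible are $\fc\subset\fq_x$ and $\fc\subset\fq_y$. They are equivalent by transposition, since $\fc$ is the only prime not containing $\cN_x\cap\cN_y$. They hold by (B2). The numbers of ideals now follow from (B1).
\end{proof}

\end{document}
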